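\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{A bandwidth theorem for tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every large acyclic oriented graph with bounded degree, bounded height and sublinear bandwidth is a \emph{spanning} subgraph of every tournament of the same order. More generally, the same holds if the bandwidth condition is replaced by separability, so the result covers planar graphs. None of the three hypotheses can be dropped.

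We also consider Erd\H{o}s's problem of how large a tournament must be to guarantee a partition into transitive tournaments of order $k$. We show that the answer is within a factor $O(k^2)$ of the order needed to guarantee a single such tournament. This improves Caro's bound of $4^k$ to $O(k^22^k)$.
\end{abstract}

\section{Introduction}

The \emph{height} of an acyclic oriented graph is the largest number of vertices in one of its directed paths. Further terminology is collected in Section \ref{sec:not}.

For a finite acyclic oriented graph $G$, let $\vec r(G)$ be the least $N$ such that every tournament on $N$ vertices contains $G$. Call $G$ \emph{strongly unavoidable} if $\vec r(G)=|V(G)|$, that is, if $G$ is a spanning subgraph of every tournament of its order. (In the finite literature such graphs are often just called unavoidable.) The problem of finding these graphs goes back to R\'edei's theorem on directed paths \cite{Red}, and was taken up in general by Linial, Saks and S\'os \cite{LSS}. Known examples include long oriented paths and long non-directed cycles \cite{T, HT}, claws of moderate degree \cite{LWW, AL}, almost all labelled oriented trees \cite{MN}, and unions of many disjoint copies of a transitive tournament \cite{Reid, Caro}. For broad classes of sparse graphs with many cycles, the results we know of give only linear bounds. Fox, He and Wigderson \cite{FHW} proved that $\vec r(G)\le (\Delta h)^{O(\Delta\log h)}n$ when $G$ has $n$ vertices, maximum degree $\Delta$ and height $h$, and they showed that bounded degree alone does not give a linear bound. Further linear bounds appear in \cite{BMSW} and \cite{Ab}.

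The countably-infinite version of the problem was solved by Benford, DeBiasio and Larson \cite{BDL}. They showed that an oriented graph spans every countably-infinite tournament exactly when it is acyclic, is locally-finite, and has no infinite directed path. It is natural to ask for a finite counterpart. For undirected hosts of large minimum degree, the standard theorem on sparse spanning subgraphs is the bandwidth theorem of B\"ottcher, Schacht and Taraz \cite{BST}, so one may equally ask whether there is a bandwidth theorem for tournaments. We are not aware that a precise statement has been conjectured in print. Our main result supplies one.

Say that an oriented graph $G$ on $n$ vertices is \emph{$\zeta$-separable} if one can delete at most $\zeta n$ vertices so that every remaining component has at most $\zeta n$ vertices.

\begin{theorem}\label{thm:main}
For all $\Delta,h\in\NN$ there exists $\zeta>0$ such that every $\zeta$-separable acyclic oriented graph with maximum degree at most $\Delta$ and height at most $h$ is strongly unavoidable.
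\end{theorem}

Thus for separable graphs the constant in the linear bound of \cite{FHW} is exactly $1$, with no error term. We show in Section \ref{sec:obs} that each hypothesis is needed.

A large graph of bandwidth at most $\zeta^2n/4$ is $\zeta$-separable: delete a short interval of the ordering after every $\lfloor\zeta n\rfloor$ vertices. Large graphs with a fixed excluded minor are also $\zeta$-separable, by repeated use of the separator theorem of Alon, Seymour and Thomas \cite{AST}. This gives the following.

\begin{corollary}\label{cor:band}
For all $\Delta,h\in\NN$ and every graph $H$ there exist $\beta>0$ and $n_0$ with the following property. Let $G$ be an acyclic oriented graph on $n\ge n_0$ vertices with maximum degree at most $\Delta$ and height at most $h$. If the underlying graph of $G$ has bandwidth at most $\beta n$, or has no $H$-minor, then $G$ is strongly unavoidable.
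\end{corollary}

For example, every large planar graph of bounded degree has a strongly unavoidable orientation, obtained by directing each edge towards the larger color in a proper coloring with a bounded number of colors. For strict partial orders in which each element is comparable to boundedly many others, the height condition holds automatically.

Theorem \ref{thm:main} also yields a dichotomy like that of \cite{BDL}. Let $G^{(k)}$ be the \emph{$k$-blow-up} of $G$, in which each vertex is replaced by an independent set of size $k$. Call a class \emph{separable} if, for each $\zeta>0$, all of its sufficiently large members are $\zeta$-separable.

\begin{corollary}\label{cor:dich}
Let $\cC$ be a separable class of acyclic oriented graphs which has bounded maximum degree and is closed under taking subgraphs. The following are equivalent:
\begin{enumerate}[label={(\bfseries F\arabic*)}]
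\item\label{f1} For every $k$, the graph $G^{(k)}$ is strongly unavoidable for all sufficiently large $G\in\cC$.
\item\label{f2} There is a constant $C$ such that, for every $k$, we have $\vec r(G^{(k)})\le C|V(G^{(k)})|$ for all sufficiently large $G\in\cC$.
\item\label{f3} The members of $\cC$ have bounded height.
\end{enumerate}
\end{corollary}

Our second topic is quantitative. Let $\vec K_k$ be the transitive tournament on $k$ vertices. Erd\H{o}s (see \cite{Reid}) observed that every sufficiently large tournament whose order is divisible by $k$ can be partitioned into copies of $\vec K_k$. Let $\tr(k)$ be the least multiple of $k$ from which on this holds. Clearly $\tr(k)\ge \vec r(\vec K_k)$, and it is classical that $2^{(k-1)/2}\le\vec r(\vec K_k)\le 2^{k-1}$ \cite{EM}. The best upper bound on $\tr(k)$ that we know of is Caro's bound $\tr(k)<4^k$ \cite{Caro}; see also \cite{DLMT}. We show that $\tr(k)$ and $\vec r(\vec K_k)$ have the same exponential growth. This is a special case of a theorem about arbitrary components.

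\begin{theorem}\label{thm:comp}
There is an absolute constant $C$ with the following property. Let $G$ be an acyclic oriented graph in which every component $F$ satisfies $|V(F)|\le k$ and $\vec r(F)\le R$. If $|V(G)|\ge Ck^2R$, then $G$ is strongly unavoidable.
\end{theorem}

\begin{corollary}
We have $\vec r(\vec K_k)\le \tr(k)=O\big(k^2\,\vec r(\vec K_k)\big)$. In particular, $\tr(k)=O(k^22^k)$.
\end{corollary}

We do not determine the polynomial factor here. Nor do we characterize all finite strongly unavoidable graphs: the hypotheses of Theorem \ref{thm:main} are sufficient but not necessary.

Both proofs rest on the idea behind the main theorem of \cite{BDL}, which has two parts. First, if $G$ has no long directed paths, then it can be cut so that all cut edges point in whichever direction we wish. An embedding can therefore pass between two parts of a tournament regardless of which one dominates the other. (A similar decomposition of finite trees is due to Dross and Havet \cite{DH}.) Second, any prescribed vertex of the tournament can be covered by a source or by a sink of $G$, according to which of its neighborhoods is large. Mycroft and Naia \cite{MN} used leaves in a related way.

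In an infinite tournament these steps can be repeated forever. In a finite one, covering old vertices leaves new ones behind. We show that the leftover can be pushed into a set chosen in advance, and we absorb it there with Montgomery's template method \cite{M}.

\subsection{Notation}\label{sec:not}

All graphs from now on are finite. Degrees, neighbors, distances and components of an oriented graph refer to its underlying graph. The \emph{bandwidth} of a graph is the least $b$ for which its vertices can be given distinct integer labels so that adjacent labels differ by at most $b$. A \emph{source} is a vertex of in-degree $0$, and a \emph{sink} is a vertex of out-degree $0$. We write $u\to v$ for an edge from $u$ to $v$, and $U\to V$ if $u\to v$ for all $u\in U$ and $v\in V$. We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$.

Let $G$ be acyclic. For $U\subseteq V(G)$, let $\Gamma^-(U)$ be the set of vertices from which there is a directed path, possibly trivial, to $U$. Let $\Gamma^+(U)$ be the set of vertices to which there is such a path from $U$. No edge enters $\Gamma^-(U)$, and no edge leaves $\Gamma^+(U)$. Suppose that $G$ has height at most $h$ and maximum degree at most $\Delta$, where $\Delta\ge2$. Then each set $\Gamma^\pm(\{x\})$ has at most $\Delta^h$ vertices, all within distance $h-1$ of $x$. Also, at most $\Delta^{\rho+1}$ vertices lie within distance $\rho$ of $x$.

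The \emph{level} of $x$ is the largest number of vertices in a directed path ending at $x$. Levels increase along edges. To map a set of vertices \emph{by level} to a transitive tournament $i_1\to\dots\to i_h$ means to send those of level $j$ to $i_j$. Such a map preserves the edges inside the set.

\section{Separable oriented graphs}

\subsection{Avoiding oriented graphs}\label{sec:obs}

In this section we show that the hypotheses of Theorem \ref{thm:main} are needed, and we deduce Corollary \ref{cor:dich} from it.

A large out-star is separable and has height $2$, but it does not span a regular tournament. So some bound on the degrees is needed. The need for a bound on the height is shown by a standard construction, which we include for completeness.

\begin{observation}\label{obs:height}
If $P$ is the directed path on $\ell$ vertices, then $\vec r(P^{(k)})>(\ell/3-1)\lfloor 2^{k/2}\rfloor$.
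\end{observation}

\begin{proof}
Let $M=\lfloor 2^{k/2}\rfloor$. In a random tournament on $M$ vertices, the expected number of pairs of $k$-sets $U\to V$ is less than $M^{2k}2^{-k^2}\le1$. So some tournament on $M$ vertices has no such pair. Take $\lceil \ell/3\rceil-1$ copies of it, and direct all other edges from earlier copies to later ones.

No directed path can leave a copy and return to it. Hence, if an embedding of $P^{(k)}$ sends vertices from four of its $\ell$ independent sets into one copy, then that copy contains two consecutive independent sets entirely. This is impossible. So each copy meets at most three of the sets, and there are too few copies.
\end{proof}

\begin{observation}
There is a constant $\Delta$ such that, for all large even $n$, some $n$-vertex oriented graph of height $2$ and maximum degree at most $\Delta$ is not strongly unavoidable.
\end{observation}

\begin{proof}
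Take disjoint sets $A$ and $B$ of size $n/2$, joined by a large constant number of random perfect matchings directed from $A$ to $B$. With high probability there is an edge between any $n/100$ vertices of $A$ and any $n/100$ vertices of $B$.

Suppose this graph spans a tournament with three nearly equal parts $P_1\to P_2\to P_3\to P_1$. Call a part \emph{$A$-heavy} if it receives at least $n/100$ vertices of $A$, and define \emph{$B$-heavy} likewise. Every part is of at least one kind, and both kinds occur. If $P_i$ is $A$-heavy, then $P_{i-1}$ is not $B$-heavy, so it is $A$-heavy. Going around the cycle, we find that no part is $B$-heavy, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
\ref{f1}$\Rightarrow$\ref{f2} is immediate.

\ref{f2}$\Rightarrow$\ref{f3}: If the heights are unbounded, then $\cC$ contains every directed path. Since $2^{k/2}/k\to\infty$, Observation \ref{obs:height} shows that \ref{f2} fails.

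\ref{f3}$\Rightarrow$\ref{f1}: Passing to the $k$-blow-up preserves the height and multiplies degrees by $k$. It also preserves $\zeta$-separability. So Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Regularity and absorption}

In this section we collect three tools. For disjoint vertex sets $U,V$ in a tournament, let $d(U,V)$ be the proportion of pairs in $U\times V$ which are edges. The pair is \emph{$\varepsilon$-regular} if $|d(U',V')-d(U,V)|\le\varepsilon$ whenever $U'\subseteq U$ and $V'\subseteq V$ satisfy $|U'|\ge\varepsilon|U|$ and $|V'|\ge\varepsilon|V|$. We use the directed form of Szemer\'edi's regularity lemma.

\begin{lemma}[Alon--Shapira \cite{AS}]\label{lem:reg}
For all $\varepsilon>0$ there exists $t_1$ such that every sufficiently large tournament $K$, on $n$ vertices say, has a vertex partition $V_0,V_1,\dots,V_t$ with $1/\varepsilon\le t\le t_1$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\varepsilon t^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le t$ are $\varepsilon$-regular.
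\end{lemma}

Given such a partition, we write $L=|V_1|$ and call $V_1,\dots,V_t$ \emph{clusters}. The \emph{reduced graph} $\cR$ has the clusters as vertices. It has one edge for each regular pair, directed so that the density in that direction is at least $1/2$.

The next lemma is the usual greedy embedding argument \cite{CRST}, stated so that it can be stopped and resumed.

\begin{lemma}\label{lem:greedy}
Let $d\in\NN$ and $0<\delta\le1$, and take a partition as above with $\varepsilon\le 4^{-d}\delta/(2d)$. Let $J$ be an oriented graph with maximum degree at most $d$, and let $f:J\to\cR$ be a homomorphism. For each $x\in V(J)$, let $C(x)$ be a subset of the cluster $f(x)$ with $|C(x)|\ge\delta L$. Suppose that $A\subseteq V(J)$ and that $f$ sends at most $4^{-d}\delta L/2$ vertices of $A$ to each cluster. Then there is an embedding $\varphi:J[A]\to K$ such that
\begin{enumerate}[label={\bfseries A\arabic*}]
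\item $\varphi(x)\in C(x)$ for all $x\in A$, and
\item\label{a2} if $y\notin A$ has $j$ neighbors in $A$, then at least $4^{-j}|C(y)|$ vertices of $C(y)$ are joined to the images of these neighbors by edges of the directions prescribed by $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed the vertices of $A$ one by one. When $x$ is embedded, restrict $C(y)$ for each unembedded neighbor $y$ to those vertices correctly joined to $\varphi(x)$. We choose $\varphi(x)$ so that at least a quarter of each such set survives. All current sets then have size at least $4^{-d}\delta L\ge\varepsilon L$.

By regularity, each neighbor $y$ rules out at most $\varepsilon L$ choices for $\varphi(x)$, for a total of at most $4^{-d}\delta L/2$. Fewer than $4^{-d}\delta L/2$ vertices of the cluster have been used. So a choice remains in $C(x)$.
\end{proof}

We call the sets $C(y)$ \emph{candidate sets}. After each use of the lemma, we replace them by the subsets given by \ref{a2}.

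\begin{lemma}[Montgomery \cite{M}]\label{lem:temp}
There exists $m_0\ge2$ such that for all $m\ge m_0$ there is a bipartite graph with maximum degree at most $100$ and classes $X$ and $Y\cup Z$, where $|X|=3m$ and $Y,Z$ are disjoint sets of size $2m$, with the following property. For every $Z'\subseteq Z$ of size $m$, there is a perfect matching between $X$ and $Y\cup Z'$.
\end{lemma}

We call this graph a \emph{template}, and we use it as follows. Let $G$ and $K$ both have $n$ vertices, and identify $X$ with a set of $3m$ sources of $G$. We choose an injection $\varphi:Y\cup Z\to V(K)$ and call $\varphi(Z)$ the \emph{pool}. We then embed $G-X$, avoiding $\varphi(Y)$, in such a way that
\begin{enumerate}[label={\bfseries B\arabic*}]
\item\label{b1} if $z\in Y\cup Z$ is adjacent to $x\in X$ in the template, then $\varphi(z)\to\varphi(y)$ for every neighbor $y$ of $x$ in $G$.
\end{enumerate}
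A vertex of $K$ is \emph{used} if it is the image of a vertex of $G$. At any moment, let $u$ be the number of used vertices in the pool, and let $w$ be the number of unused vertices outside $\varphi(Y\cup Z)$. Exactly $n-4m-w+u$ vertices have been embedded, so
\begin{equation}\label{eq:count}
\text{the number of unembedded vertices of $G-X$ is } w+m-u.
\end{equation}

\begin{observation}\label{obs:finish}
If all of $G-X$ is embedded, \ref{b1} holds and $w=0$, then $G$ is a spanning subgraph of $K$.
\end{observation}

\begin{proof}
By \eqref{eq:count} we have $u=m$. So the unused vertices are $\varphi(Y\cup Z')$ for some $Z'\subseteq Z$ of size $m$. Take a perfect matching between $X$ and $Y\cup Z'$ in the template, and send each $x\in X$ to the image of its partner. By \ref{b1}, this completes the embedding.
\end{proof}

\subsection{Separable oriented graphs of bounded height are strongly unavoidable}

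In this section we prove Theorem \ref{thm:main}. We divide most clusters into small groups and fill the groups one after another. While filling a group, we use sources and sinks to cover the vertices left over from earlier groups. The last group is part of the pool, so its leftover is absorbed by the template.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Delta\ge2$. Set
\[
d=100\Delta,\qquad \gamma=4^{-d}/8,\qquad c=\Delta^{-4h}/2,\qquad q=\lceil 2^{5h+10}/(c\gamma)\rceil,
\]
\[
b=20\cdot4^d\Delta^h(3h+q),\qquad \alpha=4^{-\Delta}\gamma/q,\qquad \eta=4^{-d}\alpha/12.
\]
Choose $\varepsilon>0$ sufficiently small in terms of these constants, and let $t_1$ be given by Lemma \ref{lem:reg}. Then choose $\zeta>0$ sufficiently small in terms of $t_1$ and the earlier constants.

Let $G$ be as in the statement, with $n\ge1$ vertices, and let $K$ be a tournament on $n$ vertices. Separability forces $n\ge1/\zeta$, so $n$ is large. Apply Lemma \ref{lem:reg} to $K$. Then $L\ge n/(2t_1)$. Set
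\[
s=\eta L,\qquad p=\lfloor\gamma L\rfloor,\qquad m=(3h+q)p,\qquad \ell=2^{5h+1}L.
\]

\medskip\noindent\emph{Arranging the clusters.}
Call a cluster \emph{good} if it is non-adjacent in $\cR$ to at most $\sqrt\varepsilon t$ others. All but at most $2\sqrt\varepsilon t$ clusters are good. By a greedy choice, any $j(\sqrt\varepsilon t+1)$ good clusters include $j$ that are pairwise adjacent. Since $\vec r(\vec K_j)\le2^j$, we can find a transitive tournament in $\cR$ on $3h+q+hb$ good clusters. Split it into consecutive sets
\[
\cA\to\cH\to\cG_*\to\cB_1\to\dots\to\cB_h,
\]
where $|\cA|=h$, $|\cH|=2h$, $|\cG_*|=q$ and $|\cB_i|=b$.

Now consider the other good clusters which are adjacent to every member of $\cH$. From these, choose a maximal family of disjoint sets $\cG_1,\dots,\cG_g$, each consisting of $q$ pairwise adjacent clusters. The number of clusters outside these sets is at most
\[
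(2+2h)\sqrt\varepsilon t+q(\sqrt\varepsilon t+1)+3h+q+hb .
\]
Hence at most $\varepsilon^{1/3}n$ vertices of $K$ lie outside the clusters of $\cG_1,\dots,\cG_g$. In particular $g\ge n/(2qL)$, and so
\begin{equation}\label{eq:start}
\varepsilon^{1/3}n\le g\ell.
\end{equation}
Put $\cG_{g+1}=\cG_*$. We call $\cG_1,\dots,\cG_{g+1}$ the \emph{groups}.

\medskip\noindent\emph{Cutting $G$.}
Let $S_0$ be a set witnessing that $G$ is $\zeta$-separable, and let $S=\Gamma^-(S_0)$. Every edge between $S$ and $G-S$ leaves $S$. At most $\Delta^{4h+1}\zeta n$ vertices lie within distance $3h$ of $S$. By the choice of $\zeta$,
\begin{enumerate}[label={\bfseries C\arabic*}]
\item\label{c1} at most $s/2$ vertices lie within distance $3h$ of $S$, and every component of $G-S$ has at most $s$ vertices.
\end{enumerate}
Note that $s$ is much smaller than $p$, and that $m\le(3h+q)\varepsilon n$. So we can choose a union $G_0$ of components of $G-S$ with between $4m\Delta^h$ and $5m\Delta^h$ vertices. We divide the other components into \emph{chunks}, each having between $s$ and $3s$ vertices.

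Every vertex of $G_0$ at distance more than $3h$ from $S$ can be reached by a directed path from a source of $G$ lying in $G_0$. Each source reaches at most $\Delta^h$ vertices. Hence $G_0$ contains a set $X$ of $3m$ sources of $G$. These have no neighbors in $S$ or in $X$. Take a template with classes $X$ and $Y\cup Z$.

\medskip\noindent\emph{Embedding the template and $G_0-X$.}
Form $J$ from $G[S\cup V(G_0)]-X$ by adding the vertices $Y\cup Z$. Add the edge $z\to y$ whenever $z$ is adjacent in the template to some $x\in X$ with $x\to y$ in $G$. Then $J$ has maximum degree at most $d$. Define a homomorphism $f:J\to\cR$ as follows.
\begin{itemize}
\item Send $2p$ vertices of $Y$ and $2p$ vertices of $Z$ to each cluster of $\cA\cup\cH\cup\cG_*$.
\item Map $S$ by level to $\cA$.
\item Distribute the vertices of $G_0-X$ of level $i$ as evenly as possible over $\cB_i$.
\end{itemize}
Apply Lemma \ref{lem:greedy} with $A=Y\cup Z$ and $\delta=1$, taking whole clusters as candidate sets. This is possible because $4p\le4^{-d}L/2$. The pool is now fixed, and it has $2p\ge\gamma L$ vertices in each cluster of $\cA\cup\cH\cup\cG_*$.

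No vertex of $S$ has a neighbor in $Y\cup Z$. So for each $y\in S$ we may redefine $C(y)$ to be the set of pool vertices in $f(y)$. All candidate sets now have size at least $\gamma L$. Apply Lemma \ref{lem:greedy} to $J-(Y\cup Z)$ with $A=V(G_0)\setminus X$ and $\delta=\gamma$. This is possible because $\lceil5m\Delta^h/b\rceil\le4^{-d}\gamma L/2$. Now $G_0-X$ is embedded and \ref{b1} holds.

The set $S$ will be embedded last. Until then we keep updating the candidate sets of its vertices as their neighbors are embedded. By \ref{a2},
\begin{enumerate}[label={\bfseries C\arabic*},resume]
\item\label{c2} we always have $|C(y)|\ge4^{-\Delta}\gamma L\ge\alpha L$ for every $y\in S$.
\end{enumerate}

\medskip\noindent\emph{Embedding one chunk.}
We embed the chunks in rounds $1,\dots,g+1$. In round $j$, we call $\cG_j$ the \emph{current} group. A vertex is \emph{available} if it is unused and lies either in the pool or in a cluster of a group $\cG_i$ with $j\le i\le g$. A vertex is \emph{stray} if it is unused, is not available, and is not in $\varphi(Y)$.

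Pool vertices in $\cA$ will be used only for $S$. Pool vertices in $\cH$ will be used only for vertices within distance $h$ of $S$. So by \ref{c1}, each cluster of $\cH$ always has at least $2p-s\ge\alpha L$ available vertices.

\begin{claim}\label{cl:step}
Suppose that the current group contains more than $\ell$ available vertices. Let $D$ be an unembedded chunk, and let $U$ be a set of at most $cs$ stray vertices. Then $D$ can be embedded so that its image contains $U$ and \ref{c2} is maintained. Apart from $U$, the image consists of available vertices in the current group, together with available vertices in $\cH$ used for vertices within distance $h$ of $S$.
\end{claim}

\begin{proof}[Proof of the claim]
Since $q\alpha\le1$, at least $2^{5h}$ clusters of the current group contain at least $\alpha L$ available vertices each. These clusters are adjacent to each other and to all $2h$ members of $\cH$. At least $2^{3h}$ of them have the same pattern of edge directions to $\cH$. Among those, choose a transitive tournament $\cQ$ on $3h$ clusters. There is a set $\cH'\subseteq\cH$ of size $h$ with $\cH'\to\cQ$ or $\cQ\to\cH'$. Write $\cQ=\cQ_1\cup\cQ_2$, where $\cQ_1\to\cQ_2$, $|\cQ_1|=2h$ and $|\cQ_2|=h$.

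We cut $D$ to suit the direction between $\cH'$ and $\cQ$. Let
\[
B=\begin{cases}V(D)\cap\Gamma^-(N(S))&\text{if }\cH'\to\cQ,\\ V(D)\cap\Gamma^+(N(S))&\text{if }\cQ\to\cH'.\end{cases}
\]
The set $B$ contains all neighbors of $S$ in $D$, and it lies within distance $h$ of $S$. In the first case, all edges between $B$ and $D-B$ leave $B$. In the second case, they all enter $B$.

Next we assign a vertex of $D$ to each $v\in U$. By \ref{c1}, at least $s/2$ vertices of $D$ are at distance more than $3h$ from $S$. Among them we can greedily choose vertices $a_v$, for $v\in U$, at pairwise distance at least $4h$, because $|U|\le(s/2)\Delta^{-4h}$.

In each cluster of $\cQ_1$, either at least half of the available vertices are out-neighbors of $v$, or at least half are in-neighbors of $v$. Choose a set $\cQ_v\subseteq\cQ_1$ of $h$ clusters for which the same alternative holds. If it is the first, let $x_v$ be a source of $G$ in $\Gamma^-(\{a_v\})$. If it is the second, let $x_v$ be a sink of $G$ in $\Gamma^+(\{a_v\})$. Put
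\[
W_v=\Gamma^-\big(\{x_v\}\cup N(\{x_v\})\big).
\]
The set $W_v$ lies within distance $2h-1$ of $a_v$. Hence the sets $W_v$ are pairwise disjoint subsets of $V(D)$, and they are at distance at least $h+2$ from $S$. In particular, they neither meet $B$ nor have neighbors in $B$. No edge enters any $W_v$, so there are also no edges between two of these sets.

Let $D'=D-\{x_v:v\in U\}$. Keep the map $f$ on $S$, and define it on $D'$ as follows.
\begin{itemize}
\item Map $B$ by level to $\cH'$.
\item Map each $W_v\setminus\{x_v\}$ by level to $\cQ_v$.
\item Map all other vertices of $D'$ by level to $\cQ_2$.
\end{itemize}
This is a homomorphism from $G[S\cup V(D')]$ to $\cR$. Indeed, an edge between two different parts is of one of three kinds. It may go from $S$ to $B$, and $\cA\to\cH'$. It may join $B$ to a vertex mapped to $\cQ_2$, and then it has the correct direction by the choice of $B$. Or it may leave some $W_v$ for a vertex mapped to $\cQ_2$, and $\cQ_v\to\cQ_2$.

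For $y\in V(D')$, let $C(y)$ be the set of available vertices in $f(y)$, with one exception. If $y$ is a neighbor of some $x_v$, keep only the out-neighbors of $v$ when $x_v$ was chosen as a source, and only the in-neighbors of $v$ when it was chosen as a sink. Each $y$ is a neighbor of at most one $x_v$. So by the choice of $\cQ_v$ and by \ref{c2}, all candidate sets have size at least $\alpha L/2$.

Since $|V(D')|\le3s=4^{-d}\alpha L/4$, we may apply Lemma \ref{lem:greedy} with $A=V(D')$ and $\delta=\alpha/2$. Finally, send each $x_v$ to $v$.
\end{proof}

Whenever we apply the claim, we take $U$ as large as possible. So each application covers either all stray vertices or at least $cs/2$ of them.

\medskip\noindent\emph{Rounds $1,\dots,g$.}
In round $j\le g$, apply Claim \ref{cl:step} until at most $\ell$ available vertices remain in $\cG_j$. These vertices become stray when the round ends. We do not run out of chunks. Indeed, during these rounds the pool is used only in $\cH$, so $u+|S|\le s$ by \ref{c1}. By \eqref{eq:count}, the unembedded chunks therefore have at least $m-s>0$ vertices in total.

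Round $j$ uses at least $qL-\ell\ge qL/2$ vertices of $\cG_j$, so it embeds at least $qL/(6s)$ chunks. Hence it covers either all the vertices that were stray when it began, or at least $cqL/12\ge2\ell$ of them.

Let $\sigma_j$ be the number of stray vertices after round $j$, and let $\sigma_0$ be the initial number. We have shown that
\[
\sigma_j\le\max\{\sigma_{j-1}-2\ell,0\}+\ell.
\]
By induction, $\sigma_j\le\max\{\sigma_0-j\ell,0\}+\ell$. Since $\sigma_0\le\varepsilon^{1/3}n$, it follows from \eqref{eq:start} that $\sigma_g\le\ell$.

\medskip\noindent\emph{The last round.}
Now all available vertices are in the pool, and $w$ is the number of stray vertices. Thus $w\le\ell$, and \eqref{eq:count} gives $u\le m+\ell$ throughout this round. By the choice of $q$,
\[
m\le1.1qp,\qquad \ell\le0.1qp,\qquad \ell\le cm/8.
\]
The group $\cG_{g+1}$ contains $2qp$ pool vertices. So it always contains at least $0.8qp>\ell$ available vertices, and we can embed all remaining chunks using Claim \ref{cl:step}.

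At the start of the round these chunks have at least $m-s$ vertices in total, so there are at least $m/(4s)$ of them. They are therefore enough to cover $cm/8\ge\ell$ stray vertices. Hence $w=0$ at the end of the round.

It remains to embed $S$. Its candidate sets consist of pool vertices in $\cA$, none of which has been used. By \ref{c1} and \ref{c2}, Lemma \ref{lem:greedy} applies to $G[S]$ with $A=S$ and $\delta=\alpha$. Now all of $G-X$ is embedded, and Observation \ref{obs:finish} completes the proof.
\end{proof}

\section{Oriented graphs with small components}

In this section we prove Theorem \ref{thm:comp}. No edges run between the components, so we need only one regular pair, and its parameters do not depend on $G$. The covering step is the finite version of the argument used in \cite{BDL} for uncountable tournaments.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $n=|V(G)|$, let $K$ be a tournament on $n$ vertices, and set $m=m_0kR$. Apply Lemma \ref{lem:reg} with $\varepsilon=4^{-100}/200$. The reduced graph has an edge, say $V_1\to V_2$, and $L\ge n/(2t_1)$, where $t_1$ is an absolute constant. If $C$ is large enough, then
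\[
4^{-100}L\ge8mk,
\]
and $G$ has at least $n/k\ge3m$ components. Choose $3m$ components and one source in each, and let $X$ be the set of these sources.

Take a template with classes $X$ and $Y\cup Z$, and direct its edges towards $X$. Map $Y\cup Z$ to $V_1$ and $X$ to $V_2$. Apply Lemma \ref{lem:greedy} with $d=100$, $\delta=1$ and $A=Y\cup Z$, taking whole clusters as candidate sets. Each $x\in X$ is left with a set $C(x)\subseteq V_2$ of at least $8mk\ge3mk+R$ common out-neighbors of the images of its neighbors in the template.

For each $x\in X$ in turn, let $F$ be its component, and embed $F-x$ into the unused part of $C(x)$. This part has at least $R\ge\vec r(F)$ vertices. Now \ref{b1} holds. We embed the other components in three stages.

First, while $w\ge R$, embed a component into the unused vertices outside $\varphi(Y\cup Z)$. Here $u=0$, so by \eqref{eq:count} a component is always left to embed.

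Second, while $w>0$, take an unused vertex $v\notin\varphi(Y\cup Z)$ and cover it as follows. This stage has fewer than $R$ steps, and each step will use at most $k$ pool vertices, so $u<kR\le m$. By \eqref{eq:count}, some component $F$ is unembedded. Also, at least $m\ge2R$ pool vertices are unused. If at least $R$ of them are out-neighbors of $v$, send a source of $F$ to $v$ and embed the rest of $F$ among those out-neighbors. Otherwise, send a sink of $F$ to $v$ and embed the rest of $F$ among the in-neighbors of $v$ in the unused part of the pool.

Third, once $w=0$, embed the remaining components into the pool. By \eqref{eq:count} we always have $u\le m$, so at least $m\ge R$ pool vertices are unused at each step. Observation \ref{obs:finish} completes the proof.
\end{proof}

The bound $Ck^2R$ cannot be lowered to $CR$ for general components.

\begin{observation}
There are infinitely many $k$ for which, with $R=5k$, some acyclic oriented graph on $\Omega(kR/\log R)$ vertices is not strongly unavoidable, although each of its components $F$ has $k$ vertices and satisfies $\vec r(F)\le R$.
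\end{observation}

\begin{proof}
Let $j$ be large and let $k=\vec r(\vec K_j)$, so that $j=O(\log k)$. Form $F$ from $\vec K_j$ by attaching to its sink a directed path with $k-j$ further vertices. In a tournament on $5k$ vertices, at least $k$ vertices have out-degree at least $2k$, and these contain $\vec K_j$. The sink of this copy has at least $k$ further out-neighbors, and by R\'edei's theorem they contain the path. Thus $\vec r(F)\le5k$.

Now take a tournament with parts $U\to V$, where $U$ has $k-1$ vertices and contains no $\vec K_j$. A copy of $F$ meets $U$ in an initial segment of its spanning directed path, and hence in fewer than $j$ vertices. So $\lfloor(k-1)/j\rfloor$ disjoint copies of $F$ cannot cover $U$.
\end{proof}

This leaves a gap of roughly a factor $k$.

\begin{question}
Does Theorem \ref{thm:comp} hold when $|V(G)|\ge CkR$? Is $\tr(k)=O(\vec r(\vec K_k))$?
\end{question}

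\end{document}
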